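\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ii}{\underline{i}}
\newcommand{\ld}{\underline{d}}
\newcommand{\dimh}{\dim_H}
\title[Local dimension of weak Gibbs measures]{A short proof of the
Jordan--Rams theorem on the local dimension spectrum of weak Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Jordan and Rams found the local dimension spectrum of a weak Gibbs measure
for a $C^1$ Markov map of the interval which may have parabolic orbits. We
give a short proof of their theorem under the same hypotheses. The upper
bounds come from an explicit atomic measure and the lower bounds from a
random concatenation of words. These two constructions also cover the
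endpoints of the spectrum and the points of infinite local dimension.
\end{abstract}
\maketitle

The local dimension spectrum of a Gibbs measure on a uniformly expanding
conformal repeller is classical; see \cite{R}, \cite{P} and, for weak Gibbs
measures, \cite{BQ}. When there is a parabolic orbit, cylinders need not
shrink exponentially and the local dimension can be infinite. After earlier
results of Nakaishi \cite{N} and Yuri \cite{Y}, Jordan and Rams
\cite[Theorem 1]{JR} determined the whole spectrum for $C^1$ maps and
continuous potentials. Climenhaga \cite{C} later derived such spectra from
the thermodynamic formalism, under a differentiability hypothesis on the
pressure. We know of no other proof of the full theorem.

The purpose of this note is to prove that theorem more simply. For the
upper bound, \cite{JR} converts covers into ergodic measures. For the lower
bound it uses approximation by Gibbs measures \cite{O}, the dimension
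formula of \cite{HR}, the w-measures of \cite{GR} and estimates on how
closely typical points approach the ends of cylinders. The endpoints of the
spectrum and the points with zero Lyapunov exponent each need a further
argument. We use none of these steps, and no ergodic measures. The main
tools are the variational principle and the law of large numbers for
independent random variables.

Several of the ideas have earlier sources. The distortion estimates in
Lemma \ref{geometry} are standard (\cite{U}, \cite{JJOP}, \cite{JR}), and we
include their proofs. Jaerisch and Sumi \cite{JS} replace a ball by a nearby
cylinder of comparable size and mass in the uniformly contracting
$C^{1+\epsilon}$ case; Lemma \ref{ball} achieves this without uniform
contraction. Lemma \ref{upper} is the usual partition function bound,
expressed through a weighted sum of atoms as in Patterson's construction
\cite{Pa}. Concatenating blocks of growing length is a familiar method, see
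for instance \cite{FLW}. Our version is closest to that of Johansson, Jordan,
\"Oberg and Pollicott \cite{JJOP}. They draw independent blocks from the
marginals of an invariant measure and, following Gelfert and Rams \cite{GR},
slowly increase the proportion of time spent at a parabolic point.

\section{Notation and results}

Let $I_1,\ldots,I_p\subset[0,1]$ be non-degenerate closed intervals with
disjoint interiors, and let $A$ be a primitive $p\times p$ matrix of zeros
and ones. For each $i$ let $T_i$ be a $C^1$ diffeomorphism from a closed
interval $J_i\subset I_i$ onto its image. The image contains $I_j$ if
$A(i,j)=1$ and misses the interior of $I_j$ otherwise. We assume that
$|T_i'|\geq1$, with equality at no more than countably many points.

Let $(\Sigma_A,\sigma)$ be the one-sided subshift defined by $A$. All words
are admissible. We write $|w|$ for the length of a word, $[w]$ for its
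cylinder, $i^n$ for the first $n$ symbols of $\ii\in\Sigma_A$, and
$S_ng=\sum_{l<n}g\circ\sigma^l$. For $w=w_1\ldots w_n$ put
\[
\Delta_w=T_{w_1}^{-1}\circ\cdots\circ T_{w_{n-1}}^{-1}(I_{w_n}),
\qquad D(w)=\operatorname{diam}\Delta_w .
\]
By Lemma \ref{geometry} below, $\bigcap_n\Delta_{i^n}$ is a single point
$\Pi\ii$ and $\Pi$ is continuous. Let $\Lambda=\Pi(\Sigma_A)$ and
$\psi(\ii)=\log|T_{i_1}'(\Pi\ii)|\geq0$. The set of non-escaping points,
which \cite{JR} identifies with $\Lambda$, differs from it at most by
countably many preimages of endpoints of the $I_j$.

Fix a continuous potential $\phi<0$ on $\Sigma_A$ with zero pressure and a
\emph{weak Gibbs measure} for it, that is, a probability measure $\tilde\nu$
with
\begin{equation}\label{gibbs}
\log\tilde\nu[i^n]=S_n\phi(\ii)+o(n).
\end{equation}
Here and below, errors $o(n)$ are uniform in $\ii$. We do not need
$\tilde\nu$ to be invariant. Choose $c>0$ with $\phi<-c$. Then for some $C$
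\begin{equation}\label{decay}
\tilde\nu[w]\leq Ce^{-c|w|}\quad\text{for all words }w.
\end{equation}
The measure $\nu=\tilde\nu\circ\Pi^{-1}$ has support $\Lambda$. Balls are
closed, and for a finite measure $m$ on $\R$ we write
\[
\ld_m(x)=\liminf_{r\to0}\frac{\log m(B(x,r))}{\log r}\in[0,\infty],
\]
and $d_m(x)$ for the limit when it exists. The sets to be measured are
\[
X_\alpha=\{x\in\Lambda:d_\nu(x)=\alpha\},\qquad\alpha\in\R\cup\{\infty\}.
\]

Let $\M$ be the set of $\sigma$-invariant probability measures. For
$\mu\in\M$ let $h(\mu)$ be the entropy and $\lambda(\mu)=\int\psi\,d\mu$.
When $\lambda(\mu)>0$ put $\alpha(\mu)=-\int\phi\,d\mu/\lambda(\mu)$. Let
$\alpha_{\min}$ and $\alpha_{\max}$ be the infimum and supremum of these
numbers. For $\alpha\in\R$ define
\[
f(\alpha)=\sup\left\{\frac{h(\mu)}{\lambda(\mu)}:
\mu\in\M,\ \lambda(\mu)>0,\ \alpha(\mu)=\alpha\right\},
\]
where $\sup\emptyset=-\infty$.

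\begin{theorem}[Jordan and Rams]\label{main}
Let $\mathcal I=[\alpha_{\min},\alpha_{\max}]\setminus\{\infty\}$.
\begin{enumerate}
\item[1.] If $\alpha<\alpha_{\min}$ or $\alpha>\alpha_{\max}$, then
$X_\alpha=\emptyset$.
\item[2.] The function $\alpha\mapsto\dimh X_\alpha$ is continuous on
$\mathcal I$, one-sidedly at the endpoints.
\item[3.] $\dimh X_\alpha=f(\alpha)$ for every $\alpha\in\mathcal I$.
\item[4.] If $\alpha_{\max}=\infty$, then $\dimh X_\alpha$ is nondecreasing
in $\alpha$ and $\dimh X_\infty=\dimh\Lambda$.
\end{enumerate}
\end{theorem}

The proof also shows that the spectrum is concave on $\mathcal I$. Since
the upper bounds involve only $\ld_\nu$, the theorem remains true for the
level sets of $\ld_\nu$; compare \cite{JS}. We do not discuss the further
results of \cite{JR} on hyperbolic subsets, equilibrium states and
analyticity.

We quote four textbook facts.
\begin{enumerate}
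\item[(F1)] \cite[Chapters 4, 8, 9]{W} Entropy is affine and upper
semicontinuous on $\M$, and $nh(\mu)\leq-\sum_{|w|=n}\mu[w]\log\mu[w]$. For
continuous $g$,
\[
\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\exp\max_{[w]}S_ng
=\sup_{\mu\in\M}\Big(h(\mu)+\int g\,d\mu\Big).
\]
\item[(F2)] \cite[Proposition 2.3]{F} Let $m$ be a finite measure and $X$ a
Borel set in $\R$. If $\ld_m\leq s$ on $X$, then $\dimh X\leq s$. If
$\ld_m\geq s$ on $X$ and $m(X)>0$, then $\dimh X\geq s$.
\item[(F3)] \cite[Theorem 12.1]{Ro} An upper semicontinuous concave function
$\R\to[-\infty,\infty)$ is the infimum of the affine functions above it.
\item[(F4)] \cite[Chapter IV, \S3]{S} If $Y_j$ are independent random
variables, $0<b_j\uparrow\infty$ and
$\sum_j\operatorname{Var}(Y_j)/b_j^2<\infty$, then
$\sum_{j\leq k}(Y_j-\mathbb EY_j)=o(b_k)$ almost surely.
\end{enumerate}

Section 2 compares balls with cylinders. Section 3 describes $f$ and
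constructs the atomic measure. Section 4 contains the random construction
and the proof of Theorem \ref{main}.

\section{Cylinders and local dimension}

The intervals $\Delta_w$ are non-degenerate and decrease when $w$ is
extended. Those with $|w|=n$ have disjoint interiors, so no point lies in
more than two of them. Hence no point has more than two codings. Also
$\Sigma_A$ is uncountable, since $\tilde\nu$ has no atoms by \eqref{decay}.

\begin{lemma}\label{geometry}
We have $\max_{|w|=n}D(w)\to0$ and
\begin{equation}\label{diam}
\log D(i^n)=-S_n\psi(\ii)+o(n).
\end{equation}
Moreover, there are a word $u$ and numbers $\rho_n\to0$ such that
\begin{equation}\label{inside}
\Pi^{-1}B\big(\Pi\ii,\,e^{-n\rho_n}D(i^n)\big)\subset[i^n]
\quad\text{whenever }\sigma^n\ii\in[u].
\end{equation}
\end{lemma}

\begin{proof}
The length of $K(\ii)=\bigcap_n\Delta_{i^n}$ is a decreasing limit of
continuous functions of $\ii$, so it attains its maximum at some $\ii$. If
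this maximum were positive, then $K(\sigma\ii)=T_{i_1}K(\ii)$ would be
longer still, because $|T_{i_1}'|>1$ almost everywhere. So the limit is
zero, and the convergence is uniform by Dini's theorem.

The map $G=T_{i_n}\circ\cdots\circ T_{i_1}$ takes $\Delta_{i^{n+1}}$ onto
$I_{i_{n+1}}$. For $y\in\Delta_{i^{n+1}}$ and $0\leq l<n$, the image of $y$
after $l$ steps lies with $\Pi\sigma^l\ii$ in
$\Delta_{i_{l+1}\ldots i_{n+1}}$, which is uniformly short when $n-l$ is
large. By uniform continuity of the functions $\log|T_i'|$,
\[
\log|G'|=S_n\psi(\ii)+o(n)\quad\text{uniformly on }\Delta_{i^{n+1}}.
\]
As $\psi$ is bounded, the mean value theorem gives \eqref{diam}.

Since $\Lambda$ is infinite, it contains a point which is not an endpoint of
any $I_j$. A long prefix $u$ of a coding of this point has
$\Delta_u\subset\operatorname{int}I_{u_1}$. If $\sigma^n\ii\in[u]$, then
$G(\Pi\ii)\in\Delta_u$ is at least a fixed distance from the ends of
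$I_{i_{n+1}}$. Hence $\Pi\ii$ is at distance at least $e^{-o(n)}D(i^n)$ from
the ends of $\Delta_{i^{n+1}}$. Every coding of an interior point of that
interval begins with $i^{n+1}$, and \eqref{inside} follows.
\end{proof}

The next lemma holds at every point, including the endpoints of the
intervals $\Delta_w$. It can do so because the interval it provides is not
required to contain $x$.

\begin{lemma}\label{ball}
Let $x\in\Lambda$ and $\ld_\nu(x)=\alpha<\infty$. Along some sequence
$r\to0$ there are words $w=w(r)$ with $\Delta_w\subset B(x,2r)$ and
\[
|w|=O(\log(1/r)),\qquad D(w)=r^{1+o(1)},\qquad
\tilde\nu[w]=r^{\alpha+o(1)}.
\]
\end{lemma}

\begin{proof}
Take radii $r\to0$ with $\nu(B(x,r))=r^{\alpha+o(1)}$ and $r<\min_jD(j)$.
For each sequence in $\Pi^{-1}B(x,r)$ take its shortest prefix $w$ with
$D(w)\leq r$. The cylinders of these words cover $\Pi^{-1}B(x,r)$, and each
$\Delta_w$ lies in $B(x,2r)$.

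Let $w^-$ be $w$ without its last symbol. Then $\Delta_{w^-}$ meets $B(x,r)$
and is longer than $r$. At most three such intervals can have disjoint
interiors, so there are at most $3p$ words $w$ of any given length. By
\eqref{decay}, those longer than $N=c^{-1}(\alpha+1)\log(1/r)$ have total
mass $O(r^{\alpha+1})$, which is less than $\nu(B(x,r))/2$ for small $r$.
One of the remaining words, of which there are at most $3pN$, therefore
satisfies
\[
\frac{\nu(B(x,r))}{6pN}\leq\tilde\nu[w]\leq\nu(B(x,2r)).
\]
The left side is $r^{\alpha+o(1)}$, and the right side is at most
$r^{\alpha+o(1)}$ because $\ld_\nu(x)=\alpha$. Finally, \eqref{diam} gives
$D(w)\leq r<D(w^-)\leq D(w)e^{o(N)}$, so $D(w)=r^{1+o(1)}$.
\end{proof}

\section{Invariant measures and an atomic measure}

The function $\psi$ has only countably many zeros. Thus $\lambda(\mu)>0$ for
every non-atomic $\mu\in\M$, for example the measure of maximal entropy.

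\begin{lemma}\label{concave}
The function $f$ is concave and upper semicontinuous on $\R$. It is finite
and nonnegative on $\mathcal I$ and equals $-\infty$ elsewhere. Moreover,
$\alpha_{\max}=\infty$ if and only if $\lambda(\mu_0)=0$ for some
$\mu_0\in\M$.
\end{lemma}

\begin{proof}
Extend $h$ to finite invariant measures by $h(a\mu)=ah(\mu)$, and let
$\mathcal N$ be the convex set of such measures with $\int\psi\,d\mu=1$.
Rescaling each $\mu$ by $1/\lambda(\mu)$ shows that
\[
f(\alpha)=\sup\Big\{h(\mu):\mu\in\mathcal N,\
-\int\phi\,d\mu=\alpha\Big\}.
\]
Both $h$ and the constraint are affine, so $f$ is concave. Since $\phi<-c$,
each set $\{\mu\in\mathcal N:-\int\phi\,d\mu\leq b\}$ has bounded total mass
and is weak* compact. As $h$ is upper semicontinuous, it follows that
$f<\infty$ and that $f$ is upper semicontinuous. Thus
$\{f>-\infty\}=\{f\geq0\}$ is a closed interval, and it is $\mathcal I$ by
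definition.

If $\lambda(\mu_0)=0$, then $\mu+a\mu_0\in\mathcal N$ for all
$\mu\in\mathcal N$ and $a>0$, so $\alpha_{\max}=\infty$. If there is no such
$\mu_0$, then $\min_{\M}\lambda>0$ by compactness, so $\alpha_{\max}<\infty$.
\end{proof}

Every line above the graph of $f$ now gives a bound on dimension.

\begin{lemma}\label{upper}
Suppose that $q,t\in\R$ and $f(\beta)\leq q\beta+t$ for all $\beta\in\R$.
Then there is a finite measure $\kappa$ on $[0,1]$ such that
\[
\ld_\kappa(x)\leq q\,\ld_\nu(x)+t
\quad\text{for every }x\in\Lambda\text{ with }\ld_\nu(x)<\infty.
\]
\end{lemma}

\begin{proof}
The hypothesis says that $h(\mu)+\int(q\phi-t\psi)\,d\mu\leq0$ whenever
$\lambda(\mu)>0$. The left side is affine in $\mu$. Any $\mu\in\M$ is an
endpoint of a segment whose other points have $\lambda>0$, so the inequality
holds on all of $\M$. By (F1), \eqref{gibbs} and \eqref{diam},
\[
Z_n:=\sum_{|w|=n}\tilde\nu[w]^qD(w)^t\leq e^{o(n)}.
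\]
Choose a point $x_w$ in each $\Delta_w$ and define the finite measure
\[
\kappa=\sum_{n\geq1}\frac1{n^2Z_n}\sum_{|w|=n}
\tilde\nu[w]^qD(w)^t\,\delta_{x_w}.
\]
Let $\ld_\nu(x)=\alpha<\infty$ and take $r$ and $w$ from Lemma \ref{ball}.
Since $n=|w|$ is $O(\log(1/r))$, we have $n^2Z_n\leq r^{-o(1)}$. The atom at
$x_w$ alone then gives $\kappa(B(x,2r))\geq r^{q\alpha+t+o(1)}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with part 1 and the upper bound in part 3. Let $\alpha\in\R$ and
$s>f(\alpha)$. By Lemma \ref{concave} and (F3), there is a line
$\beta\mapsto q\beta+t$ above $f$ with $q\alpha+t<s$. Lemma \ref{upper} gives
a finite measure $\kappa$ with $\ld_\kappa<s$ on $X_\alpha$. If
$\alpha\notin\mathcal I$ we may take $s=0$, and so $X_\alpha$ is empty. If
$\alpha\in\mathcal I$, then (F2) gives $\dimh X_\alpha\leq s$, and hence
$\dimh X_\alpha\leq f(\alpha)$.

For part 1 it remains to see that $X_\infty$ is empty when
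$\alpha_{\max}<\infty$. In that case $\lambda_0=\min_\M\lambda>0$. Limit
points of empirical measures are invariant, so
$\liminf_nS_n\psi(\ii)/n\geq\lambda_0$ for every $\ii$. As
$\nu(B(\Pi\ii,D(i^n)))\geq\tilde\nu[i^n]$, it follows from \eqref{gibbs} and
\eqref{diam} that $\ld_\nu(\Pi\ii)\leq\max|\phi|/\lambda_0<\infty$.

Both lower bounds are contained in the following lemma.

\begin{lemma}\label{lower}
Let $\mu\in\M$ and $\lambda(\mu)>0$. Then
$\dimh X_{\alpha(\mu)}\geq h(\mu)/\lambda(\mu)$. If $\alpha_{\max}=\infty$,
then also $\dimh X_\infty\geq h(\mu)/\lambda(\mu)$.
\end{lemma}

\begin{proof}
Let $u$ be the word from Lemma \ref{geometry}. As $A$ is primitive, we can
extend each word $w$ to a block $\hat w=uawb$ such that $\hat wu$ is
admissible and the connecting words $a,b$ have a fixed length. These blocks
can be concatenated freely.

Let $\mu_1,\mu_2,\ldots$ be any sequence in $\M$. Choose independent random
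words $W_j$ of length $j$ with $\mathbb P(W_j=w)=\mu_j[w]$, and put
\[
\ii=\hat W_1\hat W_2\hat W_3\cdots,\qquad x=\Pi\ii,\qquad
V_k=\hat W_1\cdots\hat W_k .
\]
Let $\tilde m$ and $m$ be the distributions of $\ii$ and $x$. The prefix
$V_k$ has non-random length $n_k\sim k^2/2$ and is followed by $u$.

For $g\in\{\phi,\psi\}$ write $g(w)=\max_{[w]}S_{|w|}g$. By uniform
continuity, $S_jg=g(w)+o(j)$ on $[w]$ when $|w|=j$. Together with the
invariance of $\mu_j$, this gives
\[
S_{n_k}g(\ii)=\sum_{j\leq k}g(W_j)+o(k^2),\qquad
\mathbb E\,g(W_j)=j\int g\,d\mu_j+o(j).
\]
For $Y_j=-\log\mu_j[W_j]\geq0$ we have, using (F1),
\[
-\log\tilde m[V_k]=\sum_{j\leq k}Y_j,\qquad
\mathbb EY_j\geq jh(\mu_j),\qquad
\mathbb P(Y_j>y)\leq p^je^{-y}.
\]
Thus $\phi(W_j)$, $\psi(W_j)$ and $Y_j$ all have variance $O(j^2)$. Apply
(F4) with $b_j=j^{7/4}$. Almost surely, for large $k$, the sum over
$j\leq k$ of each of these variables is within $k^{7/4}$ of its mean.

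The remaining errors, including those in \eqref{gibbs}, \eqref{diam} and
\eqref{inside}, have non-random bounds which do not depend on the $\mu_j$.
So there is a decreasing sequence of positive numbers $\epsilon_k\to0$,
\emph{the same for every choice of the} $\mu_j$, such that almost surely,
for all large $k$,
\begin{gather}
\Big|\log D(V_k)+\sum_{j\leq k}j\lambda(\mu_j)\Big|\leq\epsilon_kk^2,
\label{a}\\
\Big|\log\tilde\nu[V_k]-\sum_{j\leq k}j\int\phi\,d\mu_j\Big|
\leq\epsilon_kk^2,\label{b}\\
-\log\tilde m[V_k]\geq\sum_{j\leq k}jh(\mu_j)-\epsilon_kk^2,\label{c}\\
\Pi^{-1}B\big(x,e^{-\epsilon_kk^2}D(V_k)\big)\subset[V_k]\subset
\Pi^{-1}B\big(x,D(V_k)\big).\label{d}
\end{gather}

We now choose the $\mu_j$. For the first assertion take $\theta_j=1$ and
$\mu_j=\mu$. For the second take $\mu_0\in\M$ with $\lambda(\mu_0)=0$, as in
Lemma \ref{concave}, and set
\[
\theta_j=\min(1,\sqrt{\epsilon_j}),\qquad
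\mu_j=\theta_j\mu+(1-\theta_j)\mu_0 .
\]
In both cases $\lambda(\mu_j)=\theta_j\lambda(\mu)$ and
$h(\mu_j)\geq\theta_jh(\mu)$. Put $L_k=\sum_{j\leq k}j\theta_j$. Since
$\theta_j$ is nonincreasing, $L_k\geq\theta_kk^2/2$, and therefore
\[
\epsilon_kk^2=o(L_k),\qquad L_{k+1}/L_k\to1 .
\]
By \eqref{a}, the logarithms of both radii in \eqref{d} are asymptotic to
$-\lambda(\mu)L_k$. Because $L_{k+1}/L_k\to1$, upper and lower local
dimensions at $x$ can be computed along either sequence of radii. Hence
\eqref{c} and \eqref{d} give, almost surely,
\[
\ld_m(x)\geq\liminf_{k\to\infty}\frac{-\log\tilde m[V_k]}{\lambda(\mu)L_k}
\geq\frac{h(\mu)}{\lambda(\mu)},
\qquad
d_\nu(x)=\lim_{k\to\infty}\frac{-\log\tilde\nu[V_k]}{\lambda(\mu)L_k},
\]
provided that the last limit exists. In the first case it equals
$\alpha(\mu)$ by \eqref{b}. In the second case \eqref{b} shows that the
numerator is at least $ck^2/2-o(k^2)$, while $L_k=o(k^2)$, so the limit is
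$\infty$. Thus $m$ gives full measure to $X_{\alpha(\mu)}$ or to $X_\infty$
respectively, and (F2) proves the lemma.
\end{proof}

Taking the supremum over $\mu$ with $\alpha(\mu)=\alpha$ completes part 3.
A concave function on an interval is continuous in the interior and lower
semicontinuous at the endpoints. Since $f$ is also upper semicontinuous,
part 2 follows.

Finally let $\alpha_{\max}=\infty$ and $\eta=\sup f$. Lemma \ref{lower} gives
$\dimh X_\infty\geq\eta$; in particular $\eta$ is finite. At every point of
$\Lambda\setminus X_\infty$ we have $\ld_\nu<\infty$. So Lemma \ref{upper}
with $q=0$ and $t=\eta$, followed by (F2), gives
\[
\dimh(\Lambda\setminus X_\infty)\leq\eta\leq\dimh X_\infty .
\]
Hence $\dimh X_\infty=\dimh\Lambda$. The function $f$ is concave and
nonnegative on the half-line $\mathcal I$, so it is nondecreasing there.
This proves part 4. \qed

\end{document}
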